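\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

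\begin{document}

\title{aCM vector bundles of low rank on multiple hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\subset\PP^{n+1}$ be a hyperplane, with $n\ge2$, in characteristic zero. We prove that all aCM vector bundles of rank two on $mH$ split if and only if $n\ge3$ or $m\le3$. Among all surfaces in $\PP^3$, reduced or not, this splitting property holds only for the plane, the double plane and the triple plane. We also show that the double plane has an indecomposable aCM vector bundle of rank $r$ exactly when $r\ne2,3$.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a hypersurface $X\subset\PP^{n+1}$ is \emph{arithmetically Cohen--Macaulay} (aCM) if none of its twists has intermediate cohomology, and it \emph{splits} if it is a direct sum of line bundles $\Oo_X(t)$. By Horrocks' theorem the two notions agree on a hyperplane. On other hypersurfaces one asks whether they still agree in low rank. In rank two they do when $n\ge5$, by Kleppe's work \cite{Kl}; the reason is that skew-symmetric matrices of corank at least four have codimension six. Mohan Kumar, Rao and Ravindra proved the same for general fourfolds of degree at least three and general threefolds of degree at least six \cite{KRR1,KRR2}. For $n\le4$ there are special hypersurfaces of every degree at least two on which it fails.

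The non-reduced case was opened by Ballico, Huh, Malaspina and Pons-Llopis \cite{BHMP}. Following them, we write $X_n[m]$ for the divisor $mH$, where $H\subset\PP^{n+1}$ is a hyperplane, and we work over an algebraically closed field of characteristic $0$. Their main theorem says that aCM vector bundles of rank two on the double plane $X_2[2]$ split, and they deduce the same for $X_n[2]$. We settle the question for every dimension and every multiplicity.

\begin{theorem}\label{main}
Let $n\ge2$ and $m\ge1$. All aCM vector bundles of rank two on $X_n[m]$ split if and only if $n\ge3$ or $m\le3$.
\end{theorem}

The hard case is $n=3$. It is false in every positive characteristic, and it contains the fact that $\PP^3$ has no non-constant morphism to a smooth quadric threefold; see Remark \ref{charp}. A non-split bundle would give a skew-symmetric matrix on $\PP^4$ whose Pfaffian is a power of a linear form. We extend this matrix to $\PP^5$ without creating points of corank four, and attach a polynomial $J$ to the extension. A trace argument shows that $J$ is not in the ideal of submaximal Pfaffians. A computation with differential forms, using the shape of the equation of $X_3[m]$, shows that it is.

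On a surface in $\PP^3$ of degree at least two, non-split aCM vector bundles of rank two were known when there is a component of multiplicity one \cite[Section 3]{BHMP}, or when the degree is at least four and there is a component of multiplicity two \cite[Section 3]{BH}. The latter paper also constructs bundles of rank three from subschemes of length three. The complete list of exceptions is as follows.

\begin{theorem}\label{surf}
Let $X\subset\PP^3$ be any surface, possibly reducible or non-reduced.
\begin{itemize}
\item[(i)] All aCM vector bundles of rank two on $X$ split if and only if $X$ is a plane, a double plane or a triple plane.
\item[(ii)] All aCM vector bundles of rank three on $X$ split if and only if $X$ is a plane or a double plane.
\end{itemize}
\end{theorem}

For the double plane itself, \cite{BHMP} gives indecomposable aCM vector bundles of rank four and shows that Ulrich vector bundles have rank divisible by four. We find all the ranks that occur.

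\begin{theorem}\label{double}
The double plane has an indecomposable aCM vector bundle of rank $r$ if and only if $r=1$ or $r\ge4$.
\end{theorem}

Here the tool is the language of differential modules. The exclusion of rank three could also be derived from the rank inequality of Avramov, Buchweitz and Iyengar \cite{ABI} in dimension three; we give a short direct proof. We do not decide the case of rank three on $X_n[m]$ with $n,m\ge3$.

The paper is organized as follows. Section 2 translates bundles of rank two into skew-symmetric matrices. Section 3 treats the double plane and proves Theorem \ref{double}. Section 4 treats the other surfaces and proves Theorem \ref{surf}. Section 5 deals with $n\ge3$ and finishes the proof of Theorem \ref{main}.

\section{Preliminaries}

The field $\kk$ is algebraically closed of characteristic $0$, and $n\ge2$. We put $S=\kk[x_0,\dots,x_n,w]$, with irrelevant ideal $\mm$, and $H=V(w)$. If $\Ee$ is an aCM vector bundle on a hypersurface $V(f)$, then $H^0_*(\Ee)$ is a maximal Cohen--Macaulay $S/(f)$-module. Its minimal free resolution over $S$ therefore has length one. The first lemma is proved in \cite{BHMP} for line bundles, and for aCM bundles on the double plane.

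\begin{lemma}\label{lift}
A vector bundle $\Ee$ on $X_n[m]$ splits if $\Ee_{|H}$ does. In particular $\mathrm{Pic}(X_n[m])$ is generated by $\Oo(1)$.
\end{lemma}

\begin{proof}
The kernel of $\Ee\to\Ee_{|H}$ is filtered by twists of $\Ee_{|H}$, so its $H^1_*$ vanishes. Hence an isomorphism $\oplus\Oo_H(t_i)\to\Ee_{|H}$ lifts to $X_n[m]$. The lift is an isomorphism by Nakayama's lemma.
\end{proof}

\begin{lemma}\label{mf}
Let $A,B$ be homogeneous square matrices of size $e>r$ over $S$ with $AB=f\cdot\mathrm{id}$ and $\det A=f^r\neq 0$. Assume that $A$ has entries in $\mm$ and corank at most $r$ at each point of $\PP^{n+1}$. Then $\coker A$ is a non-split aCM vector bundle of rank $r$ on $V(f)$.
\end{lemma}

\begin{proof}
Locally $A$ is equivalent to the direct sum of an identity matrix and a matrix $A'$ of size $r$. The matrix $fA'^{-1}$ is regular and its determinant is a unit, so $\coker A'\cong(\Oo/f)^{\oplus r}$. The resolution given by $A$ shows that the bundle is aCM and that its module of sections needs $e>r$ generators.
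\end{proof}

For a skew-symmetric matrix $Y$ of size $2s$ we put $Y^\sharp=\Pf(Y)Y^{-1}$. Up to sign, its off-diagonal entries are the Pfaffians of order $2s-2$ of $Y$. We write $I(Y)$ for the ideal they generate. This ideal contains $\Pf(Y)$ and all its first derivatives.

\begin{definition}
A skew-symmetric matrix $\Phi$ of size $2s\ge4$ is \emph{admissible} for a form $f$ of degree $m$ if:
\begin{itemize}
\item[(i)] there are $u_1\le\dots\le u_{2s}$ in $\frac12\ZZ$, congruent modulo $\ZZ$, such that $\Phi_{ij}$ is a form of degree $u_i+u_j$, and $\Phi_{ij}=0$ whenever $u_i+u_j\le0$;
\item[(ii)] $\Pf(\Phi)=f$, so that $\sum u_i=m$ and $s\le m$;
\item[(iii)] $\Phi$ has corank at most two at each point, that is, $I(\Phi)$ is $\mm$-primary.
\end{itemize}
\end{definition}

By Lemma \ref{mf}, the cokernel of an admissible matrix is a non-split aCM vector bundle of rank two on $V(f)$. An admissible matrix of size four amounts to an identity
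\begin{equation}\label{four}
f=a_1b_1+a_2b_2+a_3b_3,
\end{equation}
where $a_i,b_i\in\mm$ are forms, possibly zero, with no common zero and $\deg a_i+\deg b_i=m$. The following converse is the analogue of \cite[Theorem B]{B}. We prove it because our hypersurface is not integral.

\begin{lemma}\label{pf}
Every non-split aCM vector bundle $\Ee$ of rank two on $X_n[m]$ is the cokernel of an admissible matrix for $f=w^m$.
\end{lemma}

\begin{proof}
Let $A$ be a minimal presentation matrix of $M=H^0_*(\Ee)$ for generators $\sigma_i$, and let $B=fA^{-1}$. By Lemma \ref{lift}, $\det\Ee$ is a twist of the structure sheaf. So the sections $\sigma_i\wedge\sigma_j$ lift to the entries of a homogeneous skew-symmetric matrix $\Psi$ over $S$. Since $A^t\Psi\equiv0$ modulo $f$, we have $\Psi=B^tC$ for a matrix $C$ over $S$.

The module $\Hom(M,S/(f))\cong\coker A^t$ is minimally generated by the columns of $B^t$. It is also generated by the columns of $\Psi$, because the pairing on $\Ee$ is perfect. Thus $C$ is invertible. The skew-symmetric matrix $\Phi=f\Psi^{-1}=-A(C^t)^{-1}$ is then a minimal presentation of $M$, and its degrees are as in (i). Locally it is equivalent to $\mathrm{diag}(f,f,1,\dots,1)$, which gives (iii) and, after rescaling, (ii). If its size were two, $\Ee$ would split.
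\end{proof}

\begin{lemma}\label{chern}
Let $\Phi$ be admissible for $w^m$, with cokernel $\Ee$, and put $\Ff=\Ee_{|H}$. Then
\[
4c_2(\Ff)-c_1(\Ff)^2=\frac{m^3-4\sum u_i^3}{3m}.
\]
If the $u_i$ are integers and $\Phi$ is viewed as a map $\oplus\Oo(-u_i)\to\oplus\Oo(u_i)$, then $c_1(\Ff)=m$ and $c_2(\Ff)=(m^3-\sum u_i^3)/(3m)$.
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class. The sheaf $\Ee$ is filtered by the $\Ff(-j)$ with $0\le j<m$. In the second situation, Riemann--Roch for $H\subset\PP^{n+1}$ therefore gives
\[
\mathrm{ch}(\Ff)(1-e^{-mh})=\sum(e^{u_ih}-e^{-u_ih}),
\]
and we compare the terms of degree at most three. In general the same computation applies after a formal twist by a half-integer, which leaves $4c_2-c_1^2$ unchanged.
\end{proof}

\section{aCM vector bundles on the double plane}

In this section $X=X_2[2]$, $R=\kk[x,y,z]$ and $S=R[w]$. An aCM vector bundle $\Ee$ of rank $r$ gives a graded free $R$-module $M=H^0_*(\Ee)$ of rank $2r$. On it $w$ acts as a differential of degree one whose homology has finite length. With $\Ff=\Ee_{|H}$ we have an exact sequence on $H$
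\begin{equation}\label{seq}
0\to\Ff(-1)\to\wt M\to\Ff\to0,
\end{equation}
in which $\Ff(-1)$ is both the kernel and the image of $w$.

Conversely, every such differential module gives an aCM vector bundle. Indeed, $\wt M/w\wt M$ is a syzygy of arbitrarily high order, so it is locally free on $H$, and a local basis lifts to an $\Oo_X$-basis of $\wt M$. For the same reason, $M$ is free over $S/(w^2)$ if its homology is zero.

\begin{remark}\label{summands}
The number of line bundle summands of $\Ee$ equals the rank of $w$ on $M\otimes_R\kk$. Indeed, if $e$ is homogeneous and $we\notin(x,y,z)M$, then $e,we$ are part of an $R$-basis. They span a free $S/(w^2)$-module with maximal Cohen--Macaulay quotient, and it splits off because $S/(w^2)$ is Gorenstein.
\end{remark}

\begin{proposition}\label{three}
An aCM vector bundle of rank at most three on $X$ splits.
\end{proposition}

\begin{proof}
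It suffices to show that a nonzero aCM bundle $\Ee$ with no line bundle summand has rank at least four. Twist so that $M$ starts in degree $0$. By Remark \ref{summands}, $w$ acts on $M_0$ as $xN_1+yN_2+zN_3$ with $N_i\in\mathrm{End}_\kk(M_0)$. The $N_i$ anticommute and have square zero, so they kill a common vector $e\ne0$. Then $\Oo_He$ is a summand of $\wt M$ contained in $\Ff(-1)$, so $\Oo_H(1)$ is a summand of $\Ff$.

The same argument for $\Hom_R(M,R)$ gives a split surjection $\wt M\to\Oo_H(-j)$, with $j\ge0$, which kills the image of $w$. By \eqref{seq}, $\Oo_H(-j)$ is a summand of $\Ff$ too. The Krull--Schmidt theorem gives $\Ff\cong\Oo_H(1)\oplus\Oo_H(-j)\oplus\Ff'$. By Lemma \ref{lift} the bundle $\Ff'$ does not split, so its rank is at least two.
\end{proof}

\begin{example}\label{res}
Let $P_\bullet$ be the minimal free resolution of a graded Artinian ring $R/\mathfrak a$, and let $w$ act on $M=\oplus_iP_i(i)$ by the differential. The associated bundle has rank $\mathrm{rank}\,P_1+\mathrm{rank}\,P_3$. It is indecomposable: its homology $R/\mathfrak a$ is indecomposable, and by minimality $M$ has no free $S/(w^2)$-summand.

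For $j\ge1$ the ideal $(x,y)^j+(z)$ has $j+2$ generators and socle dimension $j$. For $j\ge2$ the ideal $(x,y)^j+(z^2,zx^{j-1})$ has $j+3$ generators and socle dimension $j$. So we obtain rank $4$ and every rank at least $6$.
\end{example}

\begin{example}\label{five}
Let $(K,\partial)$ and $(K',\partial')$ be the Koszul complexes on $(x^2,y,z)$ and $(x,y^2,z)$, with their standard bases $e_T$ and $e'_T$, $T\subseteq\{1,2,3\}$. Give $e_T$ degree $1$ if $1\in T$ and degree $0$ otherwise. Give $e'_T$ degree $2$ if $2\in T$ and degree $1$ otherwise. Define $\epsilon:K\to K'$ by
\[
e_2\mapsto e'_\emptyset,\quad e_{12}\mapsto-xe'_1,\quad e_{13}\mapsto ye'_\emptyset,\quad e_{23}\mapsto e'_3,\quad e_{123}\mapsto e'_2-xe'_{13},
\]
and by zero on $e_\emptyset,e_1,e_3$. The maps $\partial,\partial',\epsilon$ have degree one, and $\partial'\epsilon+\epsilon\partial=0$ on each basis vector. Thus $w(v,v')=(\partial v,\epsilon v+\partial'v')$ is a differential on $K\oplus K'$ with homology of finite length. It gives an aCM vector bundle of rank eight.

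Modulo $(x,y,z)$ the map $w$ has rank three. By Remark \ref{summands}, removing three line bundles leaves a bundle of rank five with no line bundle summand. It is indecomposable by Proposition \ref{three}.
\end{example}

\begin{proof}[Proof of Theorem \ref{double}]
Ranks two and three are excluded by Proposition \ref{three}. The other ranks are realized by $\Oo_X$ and Examples \ref{res} and \ref{five}.
\end{proof}

\section{aCM vector bundles on arbitrary surfaces}

\begin{proposition}\label{triple}
An aCM vector bundle of rank two on the triple plane splits.
\end{proposition}

\begin{proof}
Otherwise it is the cokernel $\Ee$ of an admissible matrix $\Phi$ for $w^3$, of size four or six.

\quad(a) Assume that the size is four. In \eqref{four} we may suppose that each $a_i$ is linear or zero. After a linear change of the nonzero $a_i$ and the dual change of their partners, $a_1,\dots,a_r$ are independent and the other $a_i$ vanish. On $\Lambda=V(a_1,\dots,a_r)\cong\PP^{3-r}$ we have $w=0$, and so $0=d(w^3)=\sum_{i\le r}b_i\,da_i$. Hence $b_1,\dots,b_r$ vanish on $\Lambda$. The other $3-r$ forms $b_i$ have a common zero on $\Lambda$, a contradiction.

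\quad(b) Assume that the size is six. A nonzero term of $\Pf(\Phi)$ is a product of three linear forms. So the $u_i$ are $\frac12\pm\alpha$, $\frac12\pm\beta$, $\frac12\pm\gamma$, with $\alpha\ge\beta\ge\gamma\ge0$ in $\frac12\ZZ$. If $\alpha=\gamma$, Lemma \ref{chern} gives $4c_2-c_1^2=\frac83-4\alpha^2$, which is not an integer.

Thus the number $e$ of rows with $u_i=\frac12-\alpha$ is one or two. These rows vanish outside the $e$ columns with $u_j=\frac12+\alpha$, where they form a matrix $A$ of linear forms. Hence $\Ee$ surjects onto $\coker A$, and $\det A$ divides $w^6$. After multiplying by a constant matrix we have $A=w\cdot\mathrm{id}+N(x,y,z)$ with $N$ nilpotent. The cone of nilpotent $2\times2$ matrices contains no plane, so $N$ is a linear form times a constant nilpotent matrix. Therefore $\coker A$, and with it $\Ee_{|H}$, surjects onto a line bundle on $H$. Then $\Ee_{|H}$ splits, contradicting Lemma \ref{lift}.
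\end{proof}

\begin{proposition}\label{exist}
Let $V(f)\subset\PP^3$ be a surface other than a plane, a double plane or a triple plane. Then $f$ has an admissible matrix.
\end{proposition}

\begin{proof}
(a) Assume that $V(f)$ is not a multiple plane. A general line, say $x=y=0$, meets it in at least two distinct points. Hence $f=ab+xg_1+yg_2$, where $a,b\in\kk[z,w]$ are coprime of positive degree. This is an identity \eqref{four}.

\quad(b) Assume that $f=w^m$ with $m=ej$ and $e,j\ge2$. For a form $g$ of positive degree we have
\[
w^m=(w^e-xy^{e-1})\cdot g+x^j\cdot y^{(e-1)j}+z\cdot0,
\]
which is again an identity \eqref{four}.

\quad(c) It remains to treat $f=w^m$ with $m\ge5$ prime. Choose $e\in\{1,2\}$ with $em=3j+2$; then $2\le j+1<m$. Name the coordinates $z_0,\dots,z_3$ so that $w=z_e$. Let $C$ be the twisted cubic parametrized by $(1:\tau:\tau^2:\tau^3)$, and let $o\in C$ be the point $\tau=0$. Up to sign, the five Pfaffians $g_1,\dots,g_5$ of
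\[
\begin{pmatrix}
0&0&z_0&z_1&z_2\\
0&0&z_1&z_2&z_3\\
-z_0&-z_1&0&z_3^j&0\\
-z_1&-z_2&-z_3^j&0&0\\
-z_2&-z_3&0&0&0
\end{pmatrix}
\]
are $z_3^{j+1}$, $z_2z_3^j$ and the three quadrics defining $C$. Their only common zero is $o$. On $C$ we have $w^m=z_0^{m-j-1}z_2z_3^j$, so $w^m$ is a combination of the $g_i$ with coefficients of positive degree. Bordering the matrix with these coefficients, suitably signed, we get a skew-symmetric matrix $\Phi$ of size six with Pfaffian $w^m$. Its corank is at most two away from $o$.

By Jacobi's identity for complementary Pfaffians, the Pfaffian of $\Phi^\sharp$ on the indices $2,4,5,6$ is $\pm\Phi_{13}w^m$. As $\Phi^\sharp_{i6}=\pm g_i$, this gives $z_0w^m\in(g_1,\dots,g_5)\,I(\Phi)$. Along $C$, the $g_i$ vanish at $o$ to order at least $3j+2$, and $z_0w^m$ vanishes to order exactly $3j+2$. So $I(\Phi)$ does not vanish at $o$, and $\Phi$ is admissible.
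\end{proof}

\begin{example}\label{rk3}
Let $A^{\mathrm{adj}}$ be the adjugate of $A$, where
\[
A=\begin{pmatrix}w&x&0\\y&w&x\\0&-y&w\end{pmatrix},\qquad\text{so that}\qquad
\begin{pmatrix}A&z\\0&A^{\mathrm{adj}}\end{pmatrix}\begin{pmatrix}A^{\mathrm{adj}}&-z\\0&A\end{pmatrix}=w^3\cdot\mathrm{id}.
\]
The first factor has determinant $w^9$. Its rank is at least three where $z\ne0$. The same holds at the points of $H$ with $(x,y)\ne(0,0)$, where $A$ has rank two and $A^{\mathrm{adj}}$ has rank one. By Lemma \ref{mf} its cokernel is a non-split aCM vector bundle of rank three on the triple plane. Such bundles can also be obtained from the construction in \cite[Section 3]{BH}.
\end{example}

\begin{proof}[Proof of Theorem \ref{surf}]
Part (i) follows from Horrocks' theorem and Propositions \ref{three}, \ref{triple} and \ref{exist}. In (ii), splitting holds on the plane by Horrocks' theorem and on the double plane by Proposition \ref{three}. It fails on the triple plane by Example \ref{rk3}. On any other surface, add $\Oo_X$ to a non-split bundle of rank two.
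\end{proof}

\section{aCM vector bundles of rank two in higher dimension}

In this section we show that $f=w^m$ has no admissible matrix over $S=\kk[x_0,\dots,x_3,w]$. Suppose that $\Phi$ is one, of size $2s$. Substituting for each variable its square doubles $m$ and the $u_i$, so we may assume that the $u_i$ are integers. We put $\Psi=\Phi^\sharp$, $I=I(\Phi)$ and $X=X_3[m]$, and take $\Ee$ and $\Ff$ as in the second part of Lemma \ref{chern}.

Let $\Sigma$ be the variety of skew-symmetric matrices of size $2s$ and corank at least four. It is normal and Gorenstein of codimension six, and its ideal is generated by the Pfaffians of order $2s-2$; see \cite{KL}. It is smooth along the orbit of matrices of corank four, whose complement in $\Sigma$ is empty or of codimension nine.

Our first aim is to extend $\Phi$ to $\PP^5$. The next lemma uses the antidiagonal initial terms of \cite{HT}.

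\begin{lemma}\label{height}
Let $Y$ be a skew-symmetric matrix of size $2s-1$ (resp.\ $2s$) whose entries $y_{ij}$, $i<j$, are independent variables or zero. Assume that $y_{ij}\ne0$ for $i+j\ge2s-1$. Then its Pfaffians of order $2s-2$ generate an ideal of height at least three (resp.\ six).
\end{lemma}

\begin{proof}
Give $y_{ij}$ the weight $(i-j)^2$. Among the three pairings of four indices, the nested one has strictly the largest weight. So the initial ideal contains every product of $s-1$ distinct variables on one antidiagonal $i+j=c$. In size $2s-1$, each of the antidiagonals $c=2s-1,2s,2s+1$ has $s-1$ variables. In size $2s$, the antidiagonals $c=2s-1,2s,2s+2,2s+3$ have $s-1$ variables and $c=2s+1$ has $s$. An antidiagonal with $s-1$ variables contributes one to the height, and the one with $s$ variables contributes two.
\end{proof}

\begin{proposition}\label{degrees}
We have $u_p+u_{2s-1-p}>0$ for $1\le p\le s-1$.
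\end{proposition}

\begin{proof}
Assume that this fails for some $p$. Then $\Phi$ maps $\Af^5$ to the space $L$ of skew-symmetric matrices with $y_{ij}=0$ for $i\le p$ and $j\le2s-1-p$. Let $\mathbb G_m$ act on $V=\kk^{2s}$ with weights $-u_i$, and hence on $L\subset\wedge^2V^\vee$. The map $\Phi:\Af^5\to L$ is equivariant. We use equivariant Chow rings with rational coefficients \cite{EG}; those of $L$ and $\Af^5$ are $\QQ[h]$.

Let $\PP^{p-1}$ be the space of lines in $\langle e_1,\dots,e_p\rangle\subset V$, put $\zeta=c_1(\Oo_{\PP^{p-1}}(1))$, and let $\pi:L\times\PP^{p-1}\to L$ be the projection. The equation $Yv=0$ imposes $p+1$ independent linear conditions on $Y\in L$. So
\[
D=\{(Y,[v])\in L\times\PP^{p-1}\mid Yv=0\}
\]
is smooth of dimension $\dim L-2$. On $D$ the matrix $Y$ induces an alternating form on $W=V/\Oo(-1)$. Let $Z\subset D$ be the scheme defined by its Pfaffians of order $2s-2$. As a set, $Z=D\cap\pi^{-1}(\Sigma)$. Lemma \ref{height} applies to the fibre of $D$ over $[e_1]$, and all fibres are alike. Hence $Z$ has pure codimension three in $D$.

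\quad\emph{Claim 1:} $\Phi^*\pi_*[Z]=\mu h^5$ with $\mu>0$.

\quad\emph{Proof of Claim 1:} Take $Y\in L$ whose upper right $p\times(p+1)$ block has rank $p-1$ and whose other entries above the diagonal vanish. Then $Y\in\Sigma$, and $Z$ has exactly one point over $Y$. So $\pi_*[Z]$ is a nonzero effective invariant cycle of codimension five. Its components are cones contained in $\Sigma$. Since $\Phi^{-1}(\Sigma)=\{0\}$, each component has inverse image $\{0\}$, which has the expected dimension. The multiplicities of a proper intersection are positive \cite[Proposition 7.1]{F}, and the class of the origin is $h^5$.

\quad\emph{Claim 2:} $[Z]=mh\cdot q\cdot[D]$, where $q=\zeta^2-c_1(\Ff)h\zeta+c_2(\Ff)h^2$.

\quad\emph{Proof of Claim 2:} By \cite{BE}, $\Oo_Z$ has the resolution
\[
0\to(\det W)^{\otimes 2}\to W\otimes\det W\to W^\vee\otimes\det W\to\Oo_D.
\]
Taking Chern characters, the class of $Z$ in $D$ is $\frac13\big((\sum v_i)^3-\sum v_i^3\big)$, where the $v_i$ are the Chern roots of $W^\vee$. This equals $\frac13\big((mh-\zeta)^3-\sum u_i^3h^3+\zeta^3\big)$, which is $mhq$ by Lemma \ref{chern}.

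By the two claims, $\Phi^*\pi_*(q[D])=(\mu/m)h^4$. This class is nonzero on $(\Af^5\setminus\{0\})/\mathbb G_m=\PP^4$. On the other hand, over $\PP^4$ the pull-back of $[D]$ is supported on the set $D'$ of pairs $(x,[v])$ with $\Phi(x)v=0$. This set lies over $H$, where $\ker\Phi_{|H}\cong\Ff^\vee$. So $\Ff^\vee\otimes\Oo_{\PP^{p-1}}(1)$ has a nowhere vanishing section on $D'$, and its second Chern class $q$ kills every cycle on $D'$. This is a contradiction.
\end{proof}

\begin{corollary}\label{extend}
There is an admissible matrix $\wt\Phi$ over $\wt S=S[t]$, with the same $u_i$, which reduces to $\Phi$ modulo $t$.
\end{corollary}

\begin{proof}
Now let $L$ be the space of skew-symmetric matrices with $y_{ij}=0$ whenever $u_i+u_j\le0$. By Proposition \ref{degrees}, $u_i+u_j>0$ for all $i<j$ with $i+j\ge2s-1$. By Lemma \ref{height}, $\Sigma\cap L$ has codimension at least six in $L$. So a general $C\in L$ is not of the form $Y-\Phi(x)$ with $Y\in\Sigma\cap L$ and $x\in\Af^5$. Put $\wt\Phi_{ij}=\Phi_{ij}+C_{ij}t^{u_i+u_j}$.
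\end{proof}

Fix such a matrix, and put $\wt\Psi=\wt\Phi^\sharp$, $\wt f=\Pf(\wt\Phi)$ and $\wt I=I(\wt\Phi)$. Matrices of differential forms are multiplied using the exterior product. Writing $dx=dx_0\,dx_1\,dx_2\,dx_3$, define $J\in\wt S$ by
\begin{equation}\label{J}
\tr\big((d\wt\Phi\,d\wt\Psi)^3\big)=J\,dt\,dw\,dx.
\end{equation}
Up to a constant, this is the expression for the Chern character of a matrix factorization in \cite{PV}. The next proof adapts the trace argument of Scheja and Storch \cite{SS} for the Jacobian of a complete intersection.

\begin{proposition}\label{notin}
We have $J\notin\wt I$.
\end{proposition}

\begin{proof}
Consider the $6$-form $\Theta=\tr((dY\,dY^\sharp)^3)$ on the space of all skew-symmetric matrices $Y$ of size $2s$.

\quad\emph{Claim:} At a matrix of corank four, $\Theta$ spans the sixth exterior power of the conormal space of $\Sigma$.

\quad\emph{Proof of Claim:} The substitution $Y\mapsto gYg^t$ multiplies $\Theta$ by $(\det g)^3$. So we may work at the direct sum of the zero matrix of size four and a matrix with Pfaffian $1$. Let $Y_1$ be the upper left $4\times4$ block of $Y$. At this point $dY^\sharp$ equals $dY_1^\sharp$ in that block and vanishes elsewhere, and the entries of $dY_1$ span the conormal space. This reduces the claim to $s=2$.

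For $s=2$ choose coordinates with $\Pf(Y)=\sum_{i=1}^6\eta_i^2$, and write $\left(\begin{smallmatrix}0&Y\\Y^\sharp&0\end{smallmatrix}\right)=\sum\eta_i\gamma_i$. The $\gamma_i$ anticommute and have square $1$, so
\[
\Big(\sum\gamma_i\,d\eta_i\Big)^6=6!\,\gamma_1\cdots\gamma_6\,d\eta_1\cdots d\eta_6.
\]
The product $\gamma_1\cdots\gamma_6$ is a central unit of the even Clifford algebra $M_4(\kk)\times M_4(\kk)$. Hence its upper left block is a nonzero scalar matrix, and $\Theta\ne0$. This proves the claim.

Write $\xi=(t,w,x_0,\dots,x_3)$, and let $y$ stand for the entries of $Y$. Put
\[
A=\kk[[y]],\qquad B=\kk[[\xi,y]]/I(\wt\Phi(\xi)+Y).
\]
A change of variables identifies $B$ with the completion of $\Af^6\times\Sigma$ at the origin. So $B$ is normal and Gorenstein, and $\dim B=\dim A$. As $B/(y)B=\wt S/\wt I$ has finite length, $B$ is finite and free over $A$. Choose a generator $\lambda$ of the $B$-module $\Hom_A(B,A)$, and write $\mathrm{Tr}_{B/A}=\delta\lambda$ with $\delta\in B$. Since $\lambda(\delta)=\mathrm{Tr}(1)=\dim_\kk\wt S/\wt I$ is a nonzero constant, we have $\delta\notin(y)B$.

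The element $\delta$ generates the different of $B$ over $A$. Wherever $B$ is a relative complete intersection, the different is generated by the Jacobian determinant of local equations; see \cite[Section 10]{Ku} or \cite{St}. Let $J(\xi,y)$ be defined by \eqref{J} with $\wt\Phi+Y$ in place of $\wt\Phi$, differentiating only in $\xi$. Where $\wt\Phi+Y$ has corank four, the Claim shows that $J(\xi,y)$ is a unit times the Jacobian in $\xi$ of six local equations of $B$. So $J(\xi,y)$ and $\delta$ generate the same ideal in codimension one. By normality they differ by a unit of $B$. Setting $y=0$ gives $J\notin\wt I$.
\end{proof}

To reach the opposite conclusion we need a description of the trace-free endomorphisms of $\Ee$. It is a variant of the cohomological computations in \cite[Section 2]{KRR1}.

\begin{lemma}\label{homotopy}
Let $G$ be a square matrix over $S$ with $G\Phi+\Phi G^t=0$. Then $G=P\Psi+\Phi Q$ for symmetric matrices $P,Q$ over $S$.
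\end{lemma}

\begin{proof}
Write $\Phi:\Ll_1\to\Ll_0$ for the resolution of $\Ee$ on $\PP^4$, and consider its symmetric square
\[
0\to\wedge^2\Ll_1\to\Ll_1\otimes\Ll_0\to\mathrm{Sym}^2\Ll_0\to0.
\]
Locally $\Phi$ is the direct sum of an isomorphism and $f:\Oo^{\oplus2}\to\Oo^{\oplus2}$. So the homology sheaves are, from left to right, zero, a line bundle on $X$, and $\mathrm{Sym}^2\Ee$. By Lemma \ref{lift}, the kernel $\Gg$ of $\mathrm{Sym}^2\Ll_0\to\mathrm{Sym}^2\Ee$ fits into a sequence
\[
0\to\Oo_X(c)\to(\Ll_1\otimes\Ll_0)/\wedge^2\Ll_1\to\Gg\to0.
\]
The middle term has $H^1_*=0$, and $H^2_*(\Oo_X)=0$ because $\dim X=3$. Thus $H^1_*(\Gg)=0$, and $H^0_*(\mathrm{Sym}^2\Ll_0)\to H^0_*(\mathrm{Sym}^2\Ee)$ is surjective.

We may assume that $G$ is homogeneous. The hypothesis shows that $G$ induces a twisted endomorphism of $\Ee$. It also gives $\Psi G+G^t\Psi=0$, so this endomorphism is skew-adjoint for the perfect alternating pairing induced by $\Psi$. The sheaf of skew-adjoint endomorphisms is a twist of $\mathrm{Sym}^2\Ee$, and under this identification a symmetric matrix $P\in H^0_*(\mathrm{Sym}^2\Ll_0)$ acts as $P\Psi$. So for some symmetric $P$ the matrix $G-P\Psi$ induces zero on $\Ee$, that is, $G-P\Psi=\Phi Q$. Substituting in the hypothesis gives $\Phi(Q-Q^t)\Phi=0$, so $Q$ is symmetric.
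\end{proof}

\begin{proposition}\label{in}
We have $J\in\wt I$.
\end{proposition}

\begin{proof}
Write $a=d\Phi=a_x+a_w$ and $b=d\Psi=b_x+b_w$, separating the terms in the $dx_i$ from the term in $dw$. A subscript $*$ stands for either $x$ or $w$. Differentiating $\Phi\Psi=\Psi\Phi=w^m$ gives
\begin{equation}\label{move}
a_x\Psi=-\Phi b_x,\qquad\Psi a_x=-b_x\Phi,
\end{equation}
and the same relations for $a_w,b_w$ modulo $w^{m-1}$. Since $w^{m-1}\in I$, the matrices $\Phi b_*$ and $b_*\Phi$ vanish modulo $I$.

We apply Lemma \ref{homotopy} twice, coefficient by coefficient. We have $(a_xb_x)^t=-b_xa_x$, and $a_xb_x\Phi=\Phi b_xa_x$ by \eqref{move}. So there are symmetric matrices of $2$-forms $P,Q$ with
\begin{equation}\label{first}
a_xb_x=P\Psi+\Phi Q,\qquad b_xa_x=\Psi P+Q\Phi,
\end{equation}
the second equation coming from the first by transposition. Computing $a_xb_xa_x$ from each of them and using \eqref{move}, we get
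\[
(a_xQ+Pb_x)\Phi=\Phi(Qa_x+b_xP)=-\Phi(a_xQ+Pb_x)^t.
\]
So $a_xQ+Pb_x=P'\Psi+\Phi Q'$ and $Qa_x+b_xP=\Psi P'+Q'\Phi$ with $P',Q'$ symmetric. Therefore
\begin{equation}\label{second}
b_*a_xQ\equiv-b_*Pb_x,\qquad Qa_xb_*\equiv-b_xPb_*\pmod I.
\end{equation}

\quad\emph{Claim 1:} We have $b_\alpha a_\beta b_\gamma\equiv0$ modulo $I$ for all $\alpha,\beta,\gamma\in\{x,w\}$.

\quad\emph{Proof of Claim 1:} A product with two subscripts $w$ is zero. For $b_xa_xb_*$ and $b_*a_xb_x$ the claim follows from \eqref{first}. For $b_xa_wb_x$, apply $\partial_w$ to $a_x\Psi+\Phi b_x=0$ and multiply on the left by $b_x$. This gives $b_x(\partial_w\Phi)b_x\equiv-b_xa_x(\partial_w\Psi)\equiv0$.

\medskip
Put $\mathfrak b=(t,w^{m-1})\wt I$. The coefficients of $\wt f$ and $d\wt f$ lie in $\wt I$. Apart from the coefficient of $dt$, they also lie in $(t,w^{m-1})$. Since $I\subset\wt I+(t)$, it follows that
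\begin{equation}\label{absorb}
I\,\wt f\subset\mathfrak b,\qquad I\,\partial_w\wt f\subset\mathfrak b,\qquad I\,\partial_{x_i}\wt f\subset\mathfrak b.
\end{equation}

\quad\emph{Claim 2:} We have $\tr(\wt\Psi\,ababa)\equiv0$ modulo $\mathfrak b$.

\quad\emph{Proof of Claim 2:} There are only four variables $x_i$, so $ababa$ is the sum of the five products with exactly one subscript $w$. Up to sign, transposition reverses such a product $T$ and preserves $\tr(\wt\Psi T)$. So it suffices to treat $T=a_xb_xa_\alpha b_\beta a_\gamma$, where exactly one of $\alpha,\beta,\gamma$ is $w$. By \eqref{first} and three applications of \eqref{move},
\[
T\equiv\Phi Qa_\alpha b_\beta a_\gamma-Pb_\alpha a_\beta b_\gamma\Phi\pmod{w^{m-1}}.
\]
As $\Phi\equiv\wt\Phi$ modulo $t$, we obtain
\[
\tr(\wt\Psi T)\equiv\wt f\,\big(\tr(Qa_\alpha b_\beta a_\gamma)-\tr(Pb_\alpha a_\beta b_\gamma)\big)\pmod{\mathfrak b}.
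\]
By \eqref{absorb} it is enough to show that both traces vanish modulo $I$. For the second this is Claim 1. For the first, one of $\alpha,\gamma$ is $x$, and \eqref{second} gives
\[
\tr(Qa_xb_\beta a_\gamma)\equiv\pm\tr(Pb_\beta a_\gamma b_x),\qquad
\tr(Qa_\alpha b_\beta a_x)\equiv\pm\tr(Pb_xa_\alpha b_\beta)\pmod I.
\]
Both right-hand sides vanish modulo $I$ by Claim 1.

\quad\emph{Claim 3:} We have $tJ\in\mathfrak b$.

\quad\emph{Proof of Claim 3:} Put $\mathsf a=d\wt\Phi$, $\mathsf b=d\wt\Psi$ and $U=\mathrm{diag}(u_i)$. Let $\iota$ be contraction with the Euler vector field of $\wt S$. Then $\iota\mathsf a=U\wt\Phi+\wt\Phi U$ and $\iota\mathsf b=m\wt\Psi-U\wt\Psi-\wt\Psi U$. From $\mathsf a\wt\Psi+\wt\Phi\mathsf b=\mathsf b\wt\Phi+\wt\Psi\mathsf a=d\wt f$ we get
\[
\wt\Phi\,\mathsf{babab}+\mathsf{ababa}\,\wt\Psi=5\,d\wt f\,\mathsf{abab},\qquad
\wt\Psi\,\mathsf{ababa}+\mathsf{babab}\,\wt\Phi=5\,d\wt f\,\mathsf{baba}.
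\]
Hence
\begin{align*}
\iota\tr\big((\mathsf{ab})^3\big)
&=3\tr\big((U\wt\Phi\mathsf b+\wt\Phi U\mathsf b+\mathsf aU\wt\Psi+\mathsf a\wt\Psi U-m\,\mathsf a\wt\Psi)\,\mathsf{abab}\big)\\
&=15\,d\wt f\,\tr\big(U(\mathsf{abab}+\mathsf{baba})\big)-3m\tr(\wt\Psi\,\mathsf{ababa}).
\end{align*}
Now set $dt=0$. The left-hand side becomes $tJ\,dw\,dx$. Since $d\wt f$ and $\wt\Psi$ have coefficients in $\wt I$, we may replace $\mathsf a,\mathsf b$ by $a,b$ modulo $\mathfrak b$. The first term then vanishes modulo $\mathfrak b$ by Claim 1 and \eqref{absorb}, and the second by Claim 2.

\medskip
By Claim 3 we have $tJ=tg_1+w^{m-1}g_2$ with $g_1,g_2\in\wt I$. Then $g_2=tg_3$ for some $g_3\in\wt S$, and $J=g_1+w^{m-1}g_3$. Writing $\partial_w\wt f=mw^{m-1}+tg_4$, we find
\[
mw^{m-1}g_3=g_3\,\partial_w\wt f-g_4g_2\in\wt I.
\]
Thus $J\in\wt I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=2$ is contained in Theorem \ref{surf}. If $n\ge3$, a non-split aCM vector bundle of rank two on $X_n[m]$ gives an admissible matrix for $w^m$ by Lemma \ref{pf}. This matrix remains admissible after setting $x_i=0$ for $i\ge4$. Then Propositions \ref{notin} and \ref{in} contradict each other.
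\end{proof}

\begin{remark}\label{charp}
(i) The assumption on the characteristic cannot be dropped. In characteristic $p>0$, put $g=w^2-x_0x_1-x_2x_3$. Then
\[
w^{2p}=g\cdot g^{p-1}+x_0^p\cdot x_1^p+x_2^p\cdot x_3^p
\]
is an identity \eqref{four}, so $X_3[2p]$ has a non-split aCM vector bundle of rank two. This use of Frobenius powers is in the spirit of \cite{KPR}.

(ii) A non-constant morphism from $\PP^3$ to a smooth quadric threefold would be given by forms $g_0,\dots,g_4$ of degree $e>0$, with no common zero, such that $g_0^2=g_1g_2+g_3g_4$. Then $w^{2e}=(w^e-g_0)(w^e+g_0)+g_1g_2+g_3g_4$ would be an identity \eqref{four}. So Theorem \ref{main} recovers this special case of Lazarsfeld's theorem \cite{L} on smooth images of projective space.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABI} L.~L. Avramov, R.-O. Buchweitz and S.~Iyengar, \emph{Class and rank of differential modules}, Invent. Math. \textbf{169} (2007), 1--35.

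\bibitem{BH} E.~Ballico and S.~Huh, \emph{Representation type of surfaces in $\PP^3$}, arXiv:1807.08916.

\bibitem{BHMP} E.~Ballico, S.~Huh, F.~Malaspina and J.~Pons-Llopis, \emph{aCM sheaves on the double plane}, arXiv:1604.00866.

\bibitem{B} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem{BE} D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{F} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{HT} J.~Herzog and N.~V. Trung, \emph{Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals}, Adv. Math. \textbf{96} (1992), 1--37.

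\bibitem{Kl} H.~Kleppe, \emph{Deformation of schemes defined by vanishing of Pfaffians}, J. Algebra \textbf{53} (1978), 84--92.

\bibitem{KL} H.~Kleppe and D.~Laksov, \emph{The algebraic structure and deformation of Pfaffian schemes}, J. Algebra \textbf{64} (1980), 167--189.

\bibitem{Ku} E.~Kunz, \emph{K\"ahler differentials}, Vieweg, 1986.

\bibitem{L} R.~Lazarsfeld, \emph{Some applications of the theory of positive vector bundles}, in: Complete intersections (Acireale, 1983), Lecture Notes in Math. 1092, Springer, 1984, 29--61.

\bibitem{KPR} N.~Mohan Kumar, C.~Peterson and A.~P. Rao, \emph{Construction of low rank vector bundles on $\PP^4$ and $\PP^5$}, J. Algebraic Geom. \textbf{11} (2002), 203--217.

\bibitem{KRR1} N.~Mohan Kumar, A.~P. Rao and G.~V. Ravindra, \emph{Arithmetically Cohen--Macaulay bundles on hypersurfaces}, arXiv:math/0507161.

\bibitem{KRR2} N.~Mohan Kumar, A.~P. Rao and G.~V. Ravindra, \emph{Arithmetically Cohen--Macaulay bundles on threefold hypersurfaces}, arXiv:math/0611620.

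\bibitem{PV} A.~Polishchuk and A.~Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. \textbf{161} (2012), 1863--1926.

\bibitem{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem{St} The Stacks Project, chapter \emph{Discriminants and differents}, section \emph{A formula for the different}.

\end{thebibliography}

\end{document}
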